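# Infinite orbits beyond Mealy automata, and the optimal rate of orbit growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angeli, Francoeur, Rodaro and Wächter proved that an infinite semigroup generated by a Mealy automaton has an infinite orbit on infinite words. We prove the same conclusion for all finitely generated groups of asynchronous automata. We also extend the theorem to partial maps with closed ω-regular graphs. For Mealy automata, we show that some orbit has Ω(log n) prefixes of each length n and that this rate is optimal. For the whole automaton semigroup, the witness can be chosen uniformly recurrent. Finally, we show that the theorem fails for finitely generated self-similar groups.

## 1. Introduction

Let Σ be a finite alphabet with at least two letters. We write $x|_n$ for the prefix of length $n$ of $x\in\Sigma^\omega$, and $[v]$ for the cylinder $v\Sigma^\omega$. For $Y\subseteq\Sigma^\omega$ put
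$$N_Y(n)=\#\{y|_n:y\in Y\}.$$

If $Q$ is a set of partial maps, a word $p_k\cdots p_1\in Q^*$ acts by applying $p_1$ first. For $K\subseteq Q^*$, the *$K$-orbit* of $x$ is $Kx=\{g(x):g\in K,\ g(x)\text{ defined}\}$. The *orbit* of $x$ is $Q^*x$. Mealy automata are finite, deterministic and letter-to-letter, and they may be partial.

### Previous results

**Theorem** ([4, Theorem 3.2]). *Let $Q$ be the state set of a Mealy automaton and let $K\subseteq Q^*$ be suffix-closed. Then $K$ has infinite image in the automaton semigroup if and only if $Kx$ is infinite for some $x\in\Sigma^\omega$.*

Francoeur [7] gave an earlier proof for finitely generated subsemigroups of complete automata. The best related results that I know are the following.

- **Larger classes.** Bartholdi [2] studies actions by ω-regular maps. In the proof of his Corollary C he notes that the argument of [4] applies to *bounded* automatic actions. Meyerovitch and Salo [12] prove an analogue for cellular automata.
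- **Rates.** No rate is stated in [4]. For complete automata, counting automata as in its Proposition 3.1 gives the order $\log n/\log\log n$. The expandability bound of [6] for general automata gives a finite word of length $2^{O(c^2)}$, depending on $c$, whose orbit has at least $c$ elements. A related logarithmic threshold is known for the number of sweeps of an iterated transducer [11].
- **The witness.** It cannot always be chosen ultimately periodic [5].

### New results

An *asynchronous automaton* is a finite deterministic transducer that outputs a finite word, possibly empty, for each input letter. The homeomorphisms of $\Sigma^\omega$ computed by such automata form the *rational group* $\mathcal R$ of Grigorchuk, Nekrashevych and Sushchanskii [8]. It contains all automaton groups. It also contains groups, such as Thompson's, that embed in no automaton group.

**Theorem A.** *A finitely generated subgroup of $\mathcal R$ is infinite if and only if it has an infinite orbit. In particular, a pointwise periodic rational homeomorphism has finite order.*

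Call a partial map $p$ of $\Sigma^\omega$ *automatic* if its graph is closed and ω-regular. This means that some finite deterministic partial automaton over $\Sigma\times\Sigma$ has an infinite run on $(x,y)$ exactly when $p(x)=y$. Mealy states are automatic, but an automatic map may also look ahead.

Call $K$ *equicontinuous* if for every $n$ there is $m$ such that $x|_m=y|_m$ implies $g(x)|_n=g(y)|_n$, for all $g\in K$ and all $x,y\in\operatorname{dom}g$. For Mealy automata this always holds, with $m=n$. A *backward ray* is a sequence of distinct points $x_0,x_1,\dots$ with $x_i\in Qx_{i+1}$ for all $i$.

**Theorem B.** *For every finite set $Q$ of automatic partial maps there is $D\ge2$ with the following properties.*

*(a) If $K\subseteq Q^*$ is suffix-closed, equicontinuous and defines infinitely many maps, then some $x$ satisfies*
$$N_{Kx}(n)\ge\lfloor\log_Dn\rfloor\qquad\text{for all }n\ge1.\tag{1}$$

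*(b) The semigroup generated by $Q$, equicontinuous or not, is infinite if and only if there is a backward ray or some $x$ satisfies (1) with $K=Q^*$.*

*(c) If $Q$ consists of injective maps, is closed under inverses and generates an infinite semigroup, then some $x$ satisfies (1) with $K=Q^*$.*

Part (c) covers all finitely generated groups and inverse semigroups of automatic maps, with no boundedness assumption. In the original setting of [4] we obtain a sharp form.

**Theorem C.** *Consider a Mealy automaton with state set $Q$, where $|Q|\ge2$, and put $D=|Q|^{|Q|}$.*

*(a) For every suffix-closed $K$ with infinite image in the automaton semigroup, some $x$ satisfies (1).*

*(b) If the automaton semigroup is infinite, there is a minimal subshift in which every point has an infinite orbit and every nonempty factor $u$ satisfies $|Q^*u|\ge\lfloor\log_D|u|\rfloor$. In particular, some uniformly recurrent word has an infinite orbit.*

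*(c) The logarithmic order is optimal. Some complete automaton with four states and three letters generates an infinite semigroup and satisfies $|Q^*u|\le3\lceil\log_2|u|\rceil+3$ for every nonempty word $u$.*

The next theorem rules out three further generalizations. A group of automorphisms of the tree $\Sigma^*$ is *self-similar* if it contains the sections of all its elements.

**Theorem D.** *Each of the following classes contains an infinite example all of whose orbits on infinite words are finite:*

*(a) semigroups generated by one automatic partial map;*

*(b) groups generated by two homeomorphisms computed by nondeterministic asynchronous finite transducers;*

*(c) finitely generated self-similar groups.*

The counterexamples in [4, §4] are either not finitely generated or not closed under sections. Part (c) has both properties at once. Its construction also shows that finiteness is undecidable for finitely generated self-similar groups (Proposition 6).

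I do not claim a rate in Theorem A, nor that the logarithmic rate is optimal for groups.

## 2. Asynchronous automata: proof of Theorem A

Following the strategy of Francoeur [7], we compare finitely many types of prefixes near the points where orbit sizes are unbounded. An asynchronous group does not preserve the levels of the tree. We must therefore show that there are still finitely many types, and that orbits stay inside suitable cylinders.

We use one external result, due to Ballier; see [12, Theorem 1.4]. *A subshift over a finitely generated group is finite if all its orbits are finite.*

Let $G\le\mathcal R$ be finitely generated, with all orbits finite. We must show that $G$ is finite.

**Step 1: invariant neighbourhoods.** Let $W$ be clopen. The image of the map $x\mapsto(1_W(gx))_{g\in G}$ is a subshift with finite orbits, so it is finite. Hence $W$ has finitely many $G$-translates. By intersecting translates, a point fixed by a subgroup $H$ has arbitrarily small $H$-invariant clopen neighbourhoods.

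**Step 2: localization.** Let $B$ be the closed set of points such that orbit sizes are unbounded on each of their neighbourhoods. If $B$ is empty, orbit sizes are bounded by compactness. As $G$ has only finitely many subgroups of each finite index and acts faithfully, $G$ is then finite. So assume $B\neq\emptyset$.

The set $B$ is covered by the fixed-point sets of the countably many finite-index subgroups of $G$. By Baire's theorem, some finite-index subgroup $H$ fixes a nonempty relatively open subset of $B$ pointwise. Step 1 gives an $H$-invariant clopen set $U$ such that

> $B\cap U$ is nonempty and is fixed pointwise by $H$.

Since $|Hy|\le|Gy|\le[G:H]\,|Hy|$, defining $B$ with $H$-orbits gives the same set. From now on, "orbit" means $H$-orbit. We will bound the orbit sizes in $U$, which contradicts $B\cap U\neq\emptyset$.

**Step 3: bounded delay.** Fix a finite symmetric generating set $S$ of $H$ and an asynchronous automaton for each $s\in S$. Write
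$$s(vw)=s\langle v\rangle\,s_v(w),$$
where $s\langle v\rangle$ is the output on $v$ and $s_v$ is the map computed by the state reached. There are finitely many maps $s_v$. Each has clopen image, because $s([v])$ is clopen. Choose $C$ such that all these images are unions of cylinders of length $C$.

Call a word $v$ *marked* if $[v]\subseteq U$ and $[v]\cap B\ne\emptyset$. We claim that for marked $v$ and $s\in S$,
$$v=s\langle v\rangle\,d_s(v)\quad\text{for a word }d_s(v)\text{ of length at most }C.\tag{2}$$

Take $x\in[v]\cap B$ and put $k=|s\langle v\rangle|$. Since $s(x)=x$, we have $s\langle v\rangle=x|_k$ and
$$[x|_{k+C}]\subseteq s([v])\subseteq[x|_k].$$
A permutation whose cycles are finite cannot map a set onto a proper subset or a proper superset of itself. Therefore $k\le|v|\le k+C$, which proves (2).

**Step 4: types.** The *type* of a marked word $v$ is $(d_s(v),s_v)_{s\in S}$. By (2) there are finitely many types. Also, $s(vw)=vw'$ holds exactly when $s_v(w)=d_s(v)w'$, and this condition depends only on the type. So for marked words $v,v'$ of the same type:

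1. If an orbit lies in $[v]$, then $vw\mapsto v'w$ maps it bijectively onto an orbit.
2. $vw\in B$ if and only if $v'w\in B$.

To prove (2.), suppose $vw\in B$ and let $w_0$ be a prefix of $w$. The point $vw$ is fixed by $H$, so it has an invariant neighbourhood inside $[vw_0]$. That neighbourhood contains arbitrarily large orbits, and (1.) transfers them to $[v'w_0]$. Thus $v'w\in B$. The converse is symmetric.

**Step 5: the bound.** Choose $L$ such that $U$ is a union of cylinders of length $L$ and every type has a marked representative of length at most $L$. For $y\in U\setminus B$, let $\delta(y)<\infty$ be the greatest length of a common prefix of $y$ and a point of $B\cap U$. The set
$$Y=\{y\in U\setminus B:\delta(y)\le L+C\}$$
is compact and disjoint from $B$. Hence the orbits meeting $Y$ have size at most some $M$.

Let $\Omega\subseteq U$ be an orbit with more than one point. It is disjoint from $B$. Choose $y\in\Omega$ with $k=\delta(y)$ minimal. If $k\le L+C$, then $|\Omega|\le M$. Otherwise $v=y|_{k-C}$ is marked.

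We claim that $\Omega\subseteq[v]$. If $z\in\Omega\cap[v]$, then $z|_k$ is marked, by minimality of $k$. By (2), each $s(z)$ begins with $z|_{k-C}=v$. The claim follows by induction on word length in $S$.

Write $y=vw$, and choose a marked $v'$ of the same type as $v$ with $|v'|\le L$. The cylinder $[v\,(w|_{C+1})]$ misses $B$. By Step 4, so does $[v'\,(w|_{C+1})]$. Thus $v'w\in Y$, and Step 4 gives $|\Omega|\le M$. This is the required contradiction. ∎

## 3. Automatic maps: proof of Theorem B

Take one deterministic automaton, with $s$ states, that recognizes the graph of each $p\in Q$ from a suitable initial state.

**Lemma 1.** *There is $r$ such that $x|_{n+r}$ determines $p(x)|_n$, for all $n$, all $p\in Q$ and all $x\in\operatorname{dom}p$.*

*Proof.* Take $r=s^2$ and suppose $x|_{n+r}=y|_{n+r}$. The runs on $(x,p(x))$ and $(y,p(y))$ are in the same pair of states at two of the positions $n,\dots,n+r$. Repeating the segment between these positions forever gives two accepted pairs with the same input. Their outputs are equal, so $p(x)|_n=p(y)|_n$. ∎

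Put $D=\max\{2,\,s^{|Q||\Sigma|^r}\}$. For a Mealy automaton we may take $s=|Q|$ and $r=0$.

A *path* $\gamma$ consists of points $x_t$, indexed by an interval of integer *times*, and labels $p_t\in Q$ with $x_t=p_t(x_{t-1})$. It is *simple* if its points are distinct. Limits of paths are paths, since the graphs are closed. Write $N_\gamma(n)$ for the number of $n$-prefixes of points of $\gamma$.

The *column* of $\gamma$ at *level* $n$ records, for each step $t$, the state reached from the initial state of $p_t$ after reading $(x_{t-1}|_n,x_t|_n)$. The levels $n$ with $N_\gamma(n)=c$ form an interval, the *$c$-stretch*. Throughout a stretch, the partition of the times by $n$-prefix is the same.

**Lemma 2.** *At most $D^c$ different columns occur in the $c$-stretch.*

*Proof.* At each level of the stretch, the entry at step $t$ depends only on the triple (class of $t-1$, $p_t$, class of $t$). By Lemma 1, at most $c|Q||\Sigma|^r$ triples occur. A column is determined by a function from these triples to the $s$ states. ∎

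The next lemma is a form of the classical crossing-sequence argument [9].

**Lemma 3 (compression).** *Given a path $\gamma$ and $n_0\ge0$, there is a path $\gamma'$ such that:*

- *$\gamma'$ has the same labels and the same $n_0$-prefixes as $\gamma$;*
- *$x'_i=x'_j$ if and only if $x_i=x_j$;*
- *$N_{\gamma'}(n_0+D^c)\ge c$ whenever $\gamma$ has at least $c$ distinct points.*

*Proof.* Suppose that levels $n_0\le n<n'$ lie in one stretch and have the same column. Delete the letters in positions $n+1,\dots,n'$ from every point. The runs splice, so the result is a path. Points that agreed up to level $n$ also agreed up to level $n'$. Hence the new sequence of partitions and columns is the old one with levels $n+1,\dots,n'$ removed.

Repeat this in each finite stretch, from left to right, until its columns at levels $\ge n_0$ are distinct. If there are infinitely many stretches, every position eventually stabilizes and we pass to the limit. The resulting path has the first two properties.

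By Lemma 2, a finite $j$-stretch now has at most $D^j$ levels $\ge n_0$. If $\gamma$ has at least $c$ distinct points, every $j$-stretch with $j<c$ is finite. The third property follows from $\sum_{j<c}D^j<D^c$. ∎

**Lemma 4.** *Let $K$ be suffix-closed and define infinitely many maps. There are $p_1,p_2,\ldots\in Q$ such that:*

- *every map $g_k=p_k\cdots p_1$ is defined by a word of $K$;*
- *the paths labelled by initial segments $p_1,\dots,p_k$ have arbitrarily many distinct points.*

*Proof.* Consider the graph on the maps defined by $K$, with edges $g\to pg$ for $p\in Q$. By suffix-closure, every vertex is reachable from the identity. As in [4], König's lemma gives a sequence for which the maps $g_k$ are distinct vertices.

Suppose all the paths in question have at most $c$ distinct points. From each $x$, follow $p_1,p_2,\dots$ for as long as this is defined. Let $\Gamma_x$ be the rooted labelled graph formed by the points and edges used. This graph determines the walk, including the time at which it stops.

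Up to isomorphism there are finitely many graphs $\Gamma_x$. So there are $i<j$ such that, in every $\Gamma_x$, the walk is either at the same vertex at times $i$ and $j$ or undefined at both. Then $g_i=g_j$, a contradiction. ∎

### Proof of (a)

For each $c$, take a path from Lemma 4 with at least $c$ distinct points, and compress it with $n_0=0$. Call the result $\gamma_c$ and its starting point $y_c$. Along a subsequence, $y_c$ converges to some $x$. The lengths of the paths tend to infinity and each $g_k$ has closed domain, so every $g_k(x)$ is defined.

Fix $n$. By equicontinuity, for all large $c$ in the subsequence we have $g_k(y_c)|_n=g_k(x)|_n$ at every time $k$ of $\gamma_c$. Hence $N_{Kx}(n)\ge N_{\gamma_c}(n)\ge\lfloor\log_Dn\rfloor$. ∎

### Proof of (b)

Either alternative gives orbits of unbounded size, and hence an infinite semigroup.

Conversely, let the semigroup be infinite. If some orbit is infinite, König's lemma gives an infinite simple forward path, and compressing it gives (1). So assume that all orbits are finite and that there is no backward ray. We derive a contradiction.

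*Every path has finitely many distinct points.* In the forward direction this is clear. Consider a backward-infinite path. If some point occurs at arbitrarily early times, the whole path lies in its orbit. Otherwise each point occurs finitely often, and erasing loops produces a backward ray.

By Lemma 4, orbit sizes are unbounded. Out-degrees are at most $|Q|$, so there are arbitrarily long simple paths. Let $\Lambda\subseteq(\Sigma^\omega\times Q)^{\mathbb Z}$ be the set of bi-infinite paths all of whose finite subpaths are limits of simple paths. It is nonempty, compact and invariant under the time shift.

For a minimal subsystem $Z\subseteq\Lambda$, let $V(Z)$ be the set of points on its paths. Each path of $Z$ has finitely many points, and its shifts are dense in $Z$. Thus $V(Z)$ is finite and each path of $Z$ visits all of it.

The *$n$-shadow* of a path is obtained by replacing its points by their $n$-prefixes and keeping the labels. The $n$-shadows of the paths in $Z$ form a minimal subshift $Z_n$.

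**Claim 1.** *There are $Z$ and $n$ such that $x\mapsto x|_n$ is injective on $V(Z')$ for every minimal $Z'\subseteq\Lambda$ with $Z'_n=Z_n$.*

Suppose not, and start with any minimal $Z^1$. Given $Z^j$, choose $n_j$, larger than the previous choices, such that $n_j$-prefixes separate $V(Z^j)$. The failure of the claim gives $Z^{j+1}$ with the same $n_j$-shadow and $|V(Z^{j+1})|>|V(Z^j)|$.

Choose one path from each $Z^j$ and take an accumulation point. For every $j$, its $n_j$-shadow lies in $Z^j_{n_j}$, so it has at least $|V(Z^j)|$ distinct points. It therefore has infinitely many points, which is impossible. This proves Claim 1.

Fix such $Z$ and $n$. By minimality there is $R$ such that any $R$ consecutive times of an element of $Z_n$ display all the prefixes occurring in $Z_n$. Let $\mathcal P$ be the set of finite simple paths, starting at time $0$, whose $n$-shadows occur in $Z_n$. By the definition of $\Lambda$, it contains paths of every length.

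**Claim 2.** *For every $m\ge n$ there is $T$ such that, in each path of $\mathcal P$, points at times $\ge T$ with equal $n$-prefixes have equal $m$-prefixes.*

Suppose not. Comparing consecutive occurrences of an $n$-prefix gives counterexamples at times $i<j\le i+R$, with $i$ arbitrarily large. Shift $j$ to time $0$ and pass to a limit. We obtain a path $(z_t)_{t\le0}$ and some $d>0$ with
$$z_{-d}|_n=z_0|_n,\qquad z_{-d}\ne z_0.\tag{3}$$

The limits of this path, recentred at times tending to $-\infty$, form a nonempty subsystem of $\Lambda$. Choose a minimal subsystem $Z'$ of it. Then $Z'_n\subseteq Z_n$, so $Z'_n=Z_n$. Since $(z_t)$ has finitely many points, $z_t\in V(Z')$ for arbitrarily early $t$.

Suppose $z_t\in V(Z')$ with $t<0$. The shadow of the next step is the shadow of some step of $Z'$. By Claim 1, that step starts at $z_t$. It has the same label, so it ends at $z_{t+1}$. By induction, both $z_{-d}$ and $z_0$ lie in $V(Z')$. Now (3) contradicts Claim 1. This proves Claim 2.

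For each $k$, take a path of length $k$ in $\mathcal P$ and compress it with $n_0=n$. The resulting paths $\gamma_k$ still lie in $\mathcal P$, and a subsequence converges to an infinite forward path $\gamma$.

Fix $c$, put $m=n+D^c$, and take $T$ from Claim 2. For large $k$, the path $\gamma_k$ has at least $c$ distinct $m$-prefixes. By Claim 2 and the choice of $R$, all of them occur by time $T+R$. Hence $\gamma$ has at least $c$ distinct points. As $c$ is arbitrary, this is a contradiction. ∎

### Proof of (c)

If $Q$ is closed under inverses, a backward ray lies in the orbit of $x_0$. So by (b) some orbit is infinite. König's lemma and compression give (1), as above. ∎

## 4. Mealy automata: proof of Theorem C

**(a)** In [4], semigroup elements are compared on finite words. To account for this, add a letter $\bot$ with a loop $\bot/\bot$ at every state. Elements that differ on a finite word $u$ now differ on $u\bot^\omega$, so Theorem B(a) applies with $D=|Q|^{|Q|}$.

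The resulting word has an infinite $K$-orbit, so it has infinitely many letters other than $\bot$. Deleting all occurrences of $\bot$ does not decrease $N_{Kx}(n)$. ∎

**(b)** By (a) and König's lemma, there is an infinite simple path $(x_t)_{t\ge0}$. Its columns lie in $Q^\omega$.

Infinitely many different columns occur. Indeed, the sequence formed by the $(n+1)$-st letters of $x_0,x_1,\dots$ is determined by its first entry and by column $n$. With finitely many columns there would be finitely many such sequences. The point $x_t$ is determined by their entries at time $t$, so there would be finitely many points.

Define a graph on $Q^\omega$ as follows. There is an edge $\sigma\xrightarrow{a}\sigma'$ if the states of $\sigma$ can be applied successively, starting with the letter $a$, and $\sigma'$ is the sequence of their successor states. Out-degrees are at most $|\Sigma|$, and infinitely many vertices are reachable from column $0$. König's lemma gives a simple ray $\sigma_0,\sigma_1,\dots$, labelled by a word $\alpha=a_1a_2\cdots$.

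Let $u=a_{i+1}\cdots a_{i+n}$. Applying the states of $\sigma_i$ successively to $a_{i+1}a_{i+2}\cdots$ gives a path $\gamma$ whose columns $\sigma_i,\sigma_{i+1},\dots$ are distinct. For $c=N_\gamma(n)\le|Q^*u|$, Lemma 2 gives
$$n+1\le D+\dots+D^c<D^{c+1}.$$
So every nonempty factor $u$ of $\alpha$ satisfies $|Q^*u|\ge\lfloor\log_D|u|\rfloor$.

Take a minimal subshift in the shift-orbit closure of $\alpha$, and let $\beta$ be any of its points. The prefixes of $\beta$ have orbits of unbounded size, so $Q^*$ induces infinitely many partial maps on the set of these prefixes. By [4, Proposition 2.4], this is equivalent to $Q^*\beta$ being infinite, for partial automata as well as complete ones. ∎

**(c)** Use the letters $0,1,\square$ and the states $e,s_0,s_1,z$. Every state has a loop $\square/\square$. For $a\in\{0,1\}$, the other transitions are
$$e\xrightarrow{a/\square}s_{1-a},\qquad s_a\xrightarrow{a/a}e,\qquad s_a\xrightarrow{(1-a)/\square}z,\qquad z\xrightarrow{a/\square}z.$$

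The *core* of a word is obtained by deleting all blanks $\square$. If the core is the Thue–Morse word or its complement, then $e$ erases the first letter of each consecutive pair of the core. The new core is the complement of the old one, and the first non-blank letter has moved to the right. So the Thue–Morse word has an infinite orbit.

Now let $|u|=n$. Call a word *constant* if its core is a power of one letter, possibly empty. The orbit of a constant word consists of at most three words: itself, the word retaining only its first non-blank letter, and $\square^n$.

Let $u$ be non-constant, with core $a_1\cdots a_\ell$. Its images under the states are $\square^n$, $e(u)$ and $s_{a_1}(u)$. Their cores have length at most $\lceil\ell/2\rceil$. Let $a_1\cdots a_j$ be the longest alternating prefix of the core.

- If $j=\ell$, then $e(u)$ and $s_{a_1}(u)$ are both constant.
- If $j<\ell$, one of the two runs reads $a_j$ in state $e$ and enters $z$ on $a_{j+1}$. It has kept only every second letter of an alternating word, so its output is constant.

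Thus the non-constant words in the orbit form a chain of $k\le\lceil\log_2n\rceil$ words. Together they have at most $k+1$ constant images other than $\square^n$. The orbit therefore has at most $k+2(k+1)+1=3k+3$ elements. ∎

## 5. Limits of the theorem: proof of Theorem D

**(a)** Take the shift, restricted to $\{1^k0^\omega:k\ge0\}\cup\{1^\omega\}$. This example is from [12]. The map is automatic, its powers are distinct, and its orbits are finite. So backward rays cannot be omitted from Theorem B(b). ∎

**(b)** Let $\chi$ be the Legendre symbol modulo $7$. For each sign, let $\sigma_\pm$ exchange $2k$ and $3k$ whenever $\chi(k)=\pm1$, and fix all other non-negative integers. These are well-defined involutions, because $\chi(2)=1$ and $\chi(3)=-1$.

Write a positive integer as $2^i3^jm$ with $m$ coprime to $6$. Both involutions preserve $m$ and $i+j$, so all orbits are finite. The orbit of $2^i$ has $i+1$ elements, so the group is infinite.

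The maps $0^n1w\mapsto0^{\sigma_\pm(n)}1w$, extended by fixing $0^\omega$, are homeomorphisms with the same orbit sizes. A nondeterministic transducer computes each of them. It guesses $n\bmod42$, copies the initial zeros at rate $3/2$, $2/3$ or $1$, and checks the guess at the first $1$. ∎

**(c)** We first build a group word that acts as an AND gate, in the spirit of Barrington [1]. Define $f:\mathbb Z/15\to(\mathbb Z/15)^\times$ by the following rules:

- $f(y)\equiv3\pmod5$ if $y\equiv2\pmod3$, and $f(y)\equiv1\pmod5$ otherwise;
- $f(y)\equiv2\pmod3$ if $y\equiv4\pmod5$, and $f(y)\equiv1\pmod3$ otherwise.

Then $f(0)=1$, and for every $y$ and every unit $u$,
$$\sum_{j=0}^2f(y+ju)\equiv0\pmod5,\qquad\sum_{j=0}^4f(y+ju)\equiv0\pmod3.\tag{4}$$

On sequences of *digits* $y_1,y_2,\ldots\in\mathbb Z/15$, let $\tau_n$ add $f(y_{n-1})$ to $y_n$, where $y_0=0$. Define the group words
$$\nu(a,b)=\Big(\prod_{j=0}^2a^{-j}ba^j\Big)^{12}\Big(\prod_{j=0}^4a^{-j}ba^j\Big)^5,\qquad a\wedge b=b\,\nu(a,b)^{-1}.$$

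The map $\tau_n^{-j}\tau_{n+1}\tau_n^j$ adds $f(y_n+jf(y_{n-1}))$ to $y_{n+1}$. So (4) gives $\nu(\tau_n,\tau_{n+1})=1$. Also $\nu(1,\tau_n)=\tau_n^{61}=\tau_n$ and $\nu(a,1)=1$.

For a set $I$ of positive integers in one residue class modulo $3$, put $\tau_I=\prod_{n\in I}\tau_n$. If $I$ and $J$ lie in the classes $r-1$ and $r$ respectively, then
$$\tau_I\wedge\tau_J=\tau_{(I+1)\cap J}.\tag{5}$$
Indeed, for $n\equiv r$ the pair $\tau_{n-1},\tau_n$ changes only $y_{n-1}$ and $y_n$, and the only other digit it reads is $y_{n-2}$. The pairs therefore act independently, and the word can be evaluated on each pair separately, with $\tau_0=1$.

*The group.* Let $\Sigma=\mathbb Z/15\cup\{*\}$ and write $x=*^{g_1}y_1*^{g_2}y_2\cdots$. The maps $\tau_n$ act on the digits of $x$ and leave the stars in place. If $x$ has fewer than $n$ digits, $\tau_n$ fixes $x$.

Let $d(x)$ be the largest $n\ge0$ such that $x$ has at least $n$ digits and $g_j>n-j$ for $2\le j\le n$. This number is finite, since $d(x)\le g_2+1$ whenever a second digit exists. It is unbounded as $x$ varies.

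Define $e(x)$ in the same way, using $1\le j\le n$. Thus $e(x)=\min(g_1,d(x))$. For a digit $y$, the definitions give
$$\begin{aligned}d(*x)&=d(x),&e(*x)&=\min(e(x)+1,d(x)),\\ d(yx)&=1+e(x),&e(yx)&=0.\end{aligned}\tag{6}$$

Let $G$ be generated by the following eight maps, where $r\in\mathbb Z/3$:

- $a_r$ applies all $\tau_n$ with $n\equiv r$ and $n\le d(x)$;
- $b_r$ applies all $\tau_n$ with $n\equiv r$ and $n\le e(x)$;
- $t=\tau_1$;
- $t'$ applies $\tau_1$ if $e(x)\ge1$, and does nothing otherwise.

Whether $\tau_n$ is applied depends only on the stars before $y_n$, so these maps are tree automorphisms. By (5) and (6), their sections are as follows.

| Generator | Section at $*$ | Section at a digit $y$ |
|---|---|---|
| $t$, $t'$ | $t$ | $1$ |
| $a_0$ | $a_0$ | $b_2$ |
| $a_1$ | $a_1$ | $b_0$ |
| $a_2$ | $a_2$ | $(t')^{f(y)-1}b_1$ |
| $b_0$ | $b_2\wedge a_0$ | $1$ |
| $b_1$ | $t\,(b_0\wedge a_1)$ | $1$ |
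| $b_2$ | $b_1\wedge a_2$ | $1$ |

For the last column, note that the section of $\tau_n$ at $y$ is $\tau_{n-1}$ if $n\ge3$, and is $\tau_1^{f(y)}$ if $n=2$. Hence $G$ is self-similar.

The group preserves the positions of the stars and changes only the first $d(x)$ digits of $x$. So $|Gx|\le15^{d(x)}<\infty$ for every $x$.

Finally, put $h_1=t$ and $h_{n+1}=h_n\wedge a_{n+1}$, reading the index of $a$ modulo $3$. By (5), $h_n$ acts as $\tau_n$ where $d(x)\ge n$, and trivially elsewhere. Since $d$ is unbounded, the elements $h_n$ are distinct. So $G$ is infinite. ∎

We close with a by-product of (5). We use the following form of Kari's theorem on deterministic tile sets, obtained by reading tilings along diagonals.

**Theorem 5** (Kari [10]). *Given a finite set $A$ and a partial map $\varphi:A^2\to A$, it is undecidable whether some $\theta:\mathbb Z^2\to A$ satisfies $\theta(i,k+1)=\varphi(\theta(i-1,k),\theta(i,k))$ for all $i,k$.*

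Bartholdi and Mitrofanov [3] proved that the word problem is undecidable for self-similar groups given by finite recursions. The same holds for finiteness.

**Proposition 6.** *It is undecidable whether a finitely generated self-similar group is finite, given the action of its generators on letters and their sections as group words.*

*Proof.* Given $\varphi$, use the alphabet $A\times A\times\mathbb Z/15$, with $\tau_n$ acting on the last coordinate. For $x=(\alpha,\beta,y)x'$, define possibly undefined symbols by
$$c_0(x)=\alpha,\qquad c_1(x)=\beta,\qquad c_{n+1}(x)=\varphi(c_{n-1}(x'),c_n(x'))\quad(n\ge1).$$
For $n\geq1$, the symbol $c_n(x)$ depends only on the $A$-coordinates of the first $n$ letters.

Let $g_{a,r}$ apply all $\tau_n$ with $n\equiv r\pmod3$ and $c_n(x)=a$. Let $F$ be the finite group of maps that add to the first digit an amount depending on $(\alpha,\beta)$. By (5), each section of $g_{a,r}$ at a letter is an element of $F$ times
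$$\prod_{\varphi(b,b')=a}\big(g_{b,r-2}\wedge g_{b',r-1}\big).$$
So $F$ and the maps $g_{a,r}$ generate a self-similar group, given by a computable recursion.

If $c_n(x)$ is defined, the rule $\varphi$ is satisfied on a triangle with at least $\lfloor n/2\rfloor$ rows. If no $\theta$ exists, compactness bounds such $n$. The generators then read and change only a bounded prefix, so the group is finite.

If $\theta$ exists, let letter number $j+1$ have the $A$-coordinates $(\theta(j,-j),\theta(j+1,-j))$, for each $j\ge0$. On the words with these coordinates, $c_n=\theta(n,0)$ is defined for all $n$. By (5) and induction, the group induces every $\tau_n$ on these words, so it is infinite. ∎

Proposition 6 allows sections that are words in the generators. It does not settle the finiteness problem for automaton groups.
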